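\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{sect}{}[section]
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vo}{\vec{\omega}}

\begin{document}

\title{Permutations of Tuples, Their Orbits, and Betti Numbers of Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the lower bounds of Carter, Jelsovsky, Kamada and
Saito for the Betti numbers of rack, degeneration and quandle homology.
The boundary map is written in terms of a group of permutations of $n$-tuples,
in such a way that every finite orbit of this group is a cycle.
One family of cycles then serves all three homology theories, under either
hypothesis of the theorem. The same cycles give the bounds for further
infinite quandles, and sharpen the accompanying estimate for the cokernel of
the map to the homology of the orbit quandle.
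\end{abstract}

\section{Introduction}

In \cite{CJKS}, J.~S.~Carter, D.~Jelsovsky, S.~Kamada and M.~Saito compared
the rack homology of \cite{FRS}, the quandle homology of \cite{CJKLS}, and
the homology of the degenerate chains. Their main theorem says that, in each of
these theories, the Betti numbers of a quandle $X$ are at least those of its
orbit quandle, provided that $X$ is finite or that the projection to the orbit
quandle splits. For finite $X$, their proof constructs two families of cycles:
sums over products of orbits of $X$, and sums over a chosen diagonal of such a
product. The two families are assembled into one homomorphism, from which the
three bounds are extracted in turn. The split case has a separate argument.

The sums of \cite{CJKS} are used again by Litherland and Nelson \cite{LN} and,
recently, by Nosaka \cite[Theorem 5.2]{Nosaka}. Etingof and Gra\~na \cite{EG}
gave a different proof of the rack bound for finite $X$, by averaging cochains
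and induction on the degree. They also showed that all three bounds are
equalities for finite $X$; for the degeneration and quandle theories this rests
on the bounds of \cite{CJKS} and the splitting theorem of \cite{LN}.

The first purpose of this paper is to prove the whole theorem of \cite{CJKS} by
one construction. We lift a generator of the homology of the orbit quandle to a
single tuple, and add up the orbit of that tuple under a group $\Gamma$ which is
read off from the boundary formula. The sum is a cycle by inspection, and it is
degenerate whenever the generator is. Each hypothesis of the theorem is merely a
reason for the $\Gamma$-orbit to be finite. A second purpose is to show what is
gained by not summing over the orbits of $X$ itself, which may be infinite:
the bounds hold, for instance, for all involutory quandles with finitely many
orbits.

Two ideas are retained from \cite{CJKS}: cycles are detected in the orbit quandle
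(a method traced there to Greene's orbit-writhe), and opposite faces cancel
because right translations are bijective. Closest to our cycles are the homology
operations $h'_a$ of Niebrzydowski and Przytycki \cite{NP1,NP2}; the relation is
explained in Remark~\ref{rem:NP}. No result of these papers is used in the proofs.

\section{Basic Notions}

A {\it quandle} \cite{Joyce} is a set $X$ with an operation $\ast$ subject to
three axioms:
\begin{itemize}
\item[(I)] $a\ast a=a$ for all $a$;
\item[(II)] for each $b$, the map $S(b):a\mapsto aS(b)=a\ast b$ is a bijection
of $X$;
\item[(III)] $(a\ast b)\ast c=(a\ast c)\ast(b\ast c)$ for all $a,b,c$.
\end{itemize}
Omitting (I) gives the definition of a {\it rack}. A {\it homomorphism} is a map
that preserves $\ast$.

\begin{sect}{\bf Orbits.\ }{\rm
The {\it orbits} of $X$ are those of the group generated by the maps $S(b)$.
As in \cite{CJKS}, their number $m$ is taken to be finite. With the operation
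$\omega\ast\omega'=\omega$, the set $\Orb(X)$ of orbits is the {\it trivial
quandle} $T_m$, and the projection $\pi:X\to T_m$ is a homomorphism.
By a {\it section} we mean any map of sets $s:T_m\to X$ with
$\pi\circ s={\rm id}$. The maps $\pi$ and $s$ are applied to tuples entry by
entry.
}\end{sect}

\section{Homology}

Let $C_n^{\rm R}(X)$ be the free abelian group on $X^n$, with $\partial_1=0$ and
\begin{align}
\partial_n(x_1,\dots,x_n)=\sum_{i=2}^n(-1)^i\big[
&(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n)\nonumber\\
&-(x_1\ast x_i,\dots,x_{i-1}\ast x_i,x_{i+1},\dots,x_n)\big].
\label{eqn:boundary}
\end{align}
A tuple is {\it degenerate} if two adjacent entries are equal. When $X$ is a
quandle, the degenerate tuples span a subcomplex $C_\ast^{\rm D}(X)$, and
$C_\ast^{\rm Q}(X)$ denotes the quotient complex.

\begin{sect}{\bf Definition.\ }{\rm
For ${\rm W}={\rm R},{\rm D},{\rm Q}$, the homology $H_n^{\rm W}(X)$ of
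$C_\ast^{\rm W}(X)$ is the {\it rack}, {\it degeneration} and {\it quandle
homology} of $X$, respectively. Its rank is the {\it Betti number}
$\beta_n^{\rm W}(X)$. If $X$ is only a rack, then ${\rm W}={\rm R}$ is
understood. Throughout, $n\ge1$.
}\end{sect}

\begin{sect}\label{trivial}{\bf Trivial quandles.\ }{\rm
For $T_m$, every bracket in (\ref{eqn:boundary}) is zero. So $H_n^{\rm W}(T_m)$
is free abelian, and has as a basis all the tuples
$\vo=(\omega_1,\dots,\omega_n)$ if ${\rm W}={\rm R}$, the degenerate ones if
${\rm W}={\rm D}$, and the non-degenerate ones if ${\rm W}={\rm Q}$.
Of the $m^n$ tuples, $m(m-1)^{n-1}$ are non-degenerate, since each entry after
the first has one value to avoid.
}\end{sect}

\section{Lower Bounds for Betti Numbers}

\begin{sect}\label{thm:main}{\bf Theorem} {\rm \cite[Theorem 4.1]{CJKS}}{\bf .\ }
Let $X$ be a quandle with $m$ orbits. Suppose that $X$ is finite, or that
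$\pi:X\to T_m$ has a section which is a homomorphism. Then
\[
\beta_n^{\rm D}(X)\ge m^n-m(m-1)^{n-1},\quad
\beta_n^{\rm R}(X)\ge m^n,\quad
\beta_n^{\rm Q}(X)\ge m(m-1)^{n-1}.
\]
The bound for $\beta_n^{\rm R}(X)$ holds for racks under the same hypotheses.
\end{sect}

For $1\le i\le n$ define $\sigma_i:X^n\to X^n$ by
\[
\sigma_i(x_1,\dots,x_n)=(x_1\ast x_i,\dots,x_{i-1}\ast x_i,\;x_i,\dots,x_n).
\]
Since $x_i$ is kept and $S(x_i)$ is invertible, $\sigma_i$ is a permutation.
Let $\Gamma$ be the group generated by the $\sigma_i$. If $d_i$ denotes deletion
of the $i$th entry, then (\ref{eqn:boundary}) reads
\begin{equation}\label{eqn:key}
\partial_n=\sum_{i=2}^n(-1)^i\,d_i\circ(1-\sigma_i).
\end{equation}

\begin{sect}\label{lem:keep}{\bf Lemma.\ }
The action of $\Gamma$ does not change $\pi(\vx)$. If $X$ is a quandle, it does
not change the set of indices $j$ with $x_j=x_{j+1}$ either.
\end{sect}
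{\it Proof.\/}
It suffices to consider $\sigma_i$. The first claim holds because
$\pi(a\ast b)=\pi(a)$. If $j\ge i$, then $\sigma_i$ leaves $x_j$ and $x_{j+1}$
alone. If $j<i$, it applies the bijection $S(x_i)$ to both, since
$x_i=x_i\ast x_i$. $\Box$

\begin{sect}\label{pf:main}{\bf Proof of Theorem \ref{thm:main}.\ }{\rm
Choose a section $s$, taking a homomorphism if there is one. For
$\vo\in(T_m)^n$, let $O$ be the $\Gamma$-orbit of $s(\vo)$. It is finite: either
$X$ is finite, or $s(\omega)\ast s(\omega')=s(\omega)$ for all $\omega,\omega'$
and $O$ is a single tuple. The chain
\[
z(\vo)=\sum_{\vx\in O}\vx
\]
is fixed by every $\sigma_i$, so it is a cycle by (\ref{eqn:key}). By
Lemma~\ref{lem:keep}, it projects to $|O|\,\vo$, and for a quandle it lies in
$C_n^{\rm D}(X)$ whenever $\vo$ is degenerate. Hence, for each ${\rm W}$, the
image of $\pi_\ast:H_n^{\rm W}(X)\to H_n^{\rm W}(T_m)$ contains a positive
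multiple of every basis element listed in \ref{trivial}. Therefore
$\beta_n^{\rm W}(X)\ge\beta_n^{\rm W}(T_m)$. $\Box$
}\end{sect}

\section{The Cokernel of $\pi_\ast$ and Infinite Quandles}

Theorem~\ref{thm:main} is now proved, and we turn to further uses of the same
cycles. In this section $X$ is a quandle, $\vo$ is a basis element of
$H_n^{\rm W}(T_m)$, and
\[
J=\{\,j<n \mid \omega_j\ne\omega_{j+1}\,\}.
\]
The argument of \ref{pf:main} applies to any finite $\Gamma$-invariant set of
tuples that project to $\vo$ and are degenerate if $\vo$ is. It shows that the
order of $\vo$ in the cokernel of $\pi_\ast$ divides the size of that set.

\begin{sect}\label{prop:coker}{\bf Proposition.\ }
\begin{itemize}
\item[{\rm (1)}] If $X$ is finite, the order of $\vo$ in the cokernel of
$\pi_\ast$ divides $\prod_{j\in J}|\omega_j|$.
\item[{\rm (2)}] Let $X$ be finite or infinite. Suppose that there are a section
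$s$ and an integer $k\ge1$ such that
\[
s(\omega)\,S(s(\omega'))^k=s(\omega)\qquad\mbox{for all }\omega,\omega'\in T_m.
\]
Then the order of $\vo$ in the cokernel of $\pi_\ast$ divides $k^{|J|}$.
In particular, the three inequalities of Theorem~{\rm \ref{thm:main}} hold
for $X$.
\end{itemize}
\end{sect}
{\it Proof.\/}
(1) Fix $a\in\omega_n$, and consider the tuples $\vx$ such that $\pi(\vx)=\vo$,
$x_n=a$, and $x_j=x_{j+1}$ for all $j<n$ outside $J$. Choosing the entries from
right to left, we count $\prod_{j\in J}|\omega_j|$ of them. They form a
$\Gamma$-invariant set, by Lemma~\ref{lem:keep} and because no $\sigma_i$ moves
the last entry.

(2) Let $i<j$. Both $\sigma_i\sigma_j$ and $\sigma_j\sigma_i$ fix $x_l$ for
$l\ge j$, replace it by $x_l\ast x_j$ for $i\le l<j$, and replace it by
$(x_l\ast x_j)\ast(x_i\ast x_j)=(x_l\ast x_i)\ast x_j$ for $l<i$. So $\Gamma$ is
abelian. The size of the orbit of $\vx=s(\vo)$ is thus the order of the abelian
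group $\Gamma/\Gamma_0$, where $\Gamma_0$ is the stabilizer of $\vx$.
The hypothesis gives $\sigma_i^k\in\Gamma_0$ for all $i$. Moreover $\sigma_1=1$,
and $\sigma_{j+1}(\vx)=\sigma_j(\vx)$ for $j<n$ outside $J$, by Axiom~I.
Hence $\Gamma/\Gamma_0$ is generated by the $|J|$ elements $\sigma_{j+1}$
($j\in J$), each of order dividing $k$. $\Box$

\medskip

Part (1) contains \cite[Proposition 5.1]{CJKS}, where the bound is
$\prod_{j<n}|\omega_j|$, with one factor removed if $\vo$ is degenerate.
The hypothesis of (2) includes both hypotheses of Theorem~\ref{thm:main}: take
$k=|X|!$ for a finite quandle, and $k=1$ for a section which is a homomorphism.

\begin{sect}{\bf Example.\ }{\rm
Every involutory quandle, that is, one with $S(b)^2={\rm id}$ for all $b$,
satisfies (2) with $k=2$. So $2^{n-1}$ annihilates the cokernel of $\pi_\ast$,
however large the orbits are. Consider the infinite dihedral quandle $X={\bf Z}$,
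with $a\ast b=2b-a$. Its two orbits are the even and the odd integers. No section
is a homomorphism, since $a\ast b=a$ forces $a=b$; so Theorem~\ref{thm:main} does
not apply. Nevertheless
\[
\beta_n^{\rm D}(X)\ge2^n-2,\qquad\beta_n^{\rm R}(X)\ge2^n,\qquad
\beta_n^{\rm Q}(X)\ge2 .
\]
With $0$ and $1$ as representatives of the orbits, two of the cycles in degree
$3$ are
\[
(0,0,1)+(2,2,1)\quad\mbox{and}\quad(0,1,0)+(2,1,0)+(0,-1,0)+(-2,-1,0).
\]
}\end{sect}

\begin{sect}\label{rem:NP}{\bf Remark.\ }{\rm
Suppose that $S(a)^k={\rm id}$ for all $a\in X$. Niebrzydowski and Przytycki
(\cite[Proposition 2.1]{NP1}, \cite[Section 2]{NP2}) showed that
\[
h'_a(x_1,\dots,x_n)=\sum_{t=0}^{k-1}\big(x_1S(a)^t,\dots,x_nS(a)^t,a\big)
\]
is a chain map. The chain $h'_{x_n}\cdots h'_{x_2}(x_1)$ is a positive multiple
of the sum over the $\Gamma$-orbit of $(x_1,\dots,x_n)$. For such quandles,
then, the inequalities can also be deduced by iterating their operations.
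In degree $2$ these cycles appear as well in \cite[Corollary 4.7]{CS}.
}\end{sect}

\begin{thebibliography}{99}

\bibitem{CJKLS} J.~S.~Carter, D.~Jelsovsky, S.~Kamada, L.~Langford and M.~Saito,
{\it Quandle cohomology and state-sum invariants of knotted curves and surfaces},
Trans. Amer. Math. Soc. 355 (2003), 3947--3989.

\bibitem{CJKS} J.~S.~Carter, D.~Jelsovsky, S.~Kamada and M.~Saito,
{\it Quandle homology groups, their Betti numbers, and virtual knots},
J. Pure Appl. Algebra 157 (2001), 135--155; arXiv:math/9909161.

\bibitem{CS} W.~E.~Clark and M.~Saito,
{\it Quandle identities and homology}, arXiv:1602.08535.

\bibitem{EG} P.~Etingof and M.~Gra\~na,
{\it On rack cohomology},
J. Pure Appl. Algebra 177 (2003), 49--59; arXiv:math/0201290.

\bibitem{FRS} R.~Fenn, C.~Rourke and B.~Sanderson,
{\it Trunks and classifying spaces},
Appl. Categ. Structures 3 (1995), 321--356.

\bibitem{Joyce} D.~Joyce,
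{\it A classifying invariant of knots, the knot quandle},
J. Pure Appl. Algebra 23 (1982), 37--65.

\bibitem{LN} R.~A.~Litherland and S.~Nelson,
{\it The Betti numbers of some finite racks},
J. Pure Appl. Algebra 178 (2003), 187--202; arXiv:math/0106165.

\bibitem{NP1} M.~Niebrzydowski and J.~H.~Przytycki,
{\it Homology of dihedral quandles}, arXiv:math/0611803.

\bibitem{NP2} M.~Niebrzydowski and J.~H.~Przytycki,
{\it Homology operations on homology of quandles}, arXiv:0907.4732.

\bibitem{Nosaka} T.~Nosaka,
{\it Type annihilation for classifying maps of rack spaces}, arXiv:2608.08076.

\end{thebibliography}

\end{document}
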